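# Hochschild classes of DQ-modules and the Cauchy kernel

Claude

*Autonomous unpublished manuscript*

## Introduction

The trace of an integral operator is the integral of its kernel over the diagonal. This note shows that the Riemann–Roch theorem for modules over a deformation quantization follows directly from this principle.

Kashiwara and Schapira [KS] attach a Hochschild class to each coherent module over a DQ-algebroid, and define a convolution both for modules and for classes. Their main theorem [KS, Th. 4.3.5] is the formula

$$\mathrm{hh}(K_1\circ K_2)=\mathrm{hh}(K_1)\circ\mathrm{hh}(K_2).\tag{0.1}$$

It holds on arbitrary complex manifolds, in cohomology with supports, under a properness condition. Their proof uses relative Serre duality, a duality theorem for convolution, and an action of kernels on Hochschild homology which must then be compared with convolution. Formal proofs exist for smooth proper varieties and for dg algebras (see Remark 4.4), but we know of no other proof in this generality.

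We prove (0.1) under the same hypotheses (Theorem 4.3), together with the coherence of $K_1\circ K_2$ which it presupposes. The argument rests on one morphism $\kappa$, the kernel of the identity operator, and on two facts:

- convolution of classes consists in applying $\kappa$ and integrating;
- $\kappa$ turns an endomorphism of $K_1\boxtimes K_2$ into a kernel for the induced endomorphism of $K_1\circ K_2$, whose trace can be read on the diagonal.

No global duality theorem is used, and the dual of $K_1\circ K_2$ is never computed. The only identity needed about $\kappa$ is the one that defines it.

**Section 1** proves two finiteness lemmas, which replace Chapter 1 of [KS] for our purpose. **Section 2** constructs $\kappa$ from Cauchy's formula. **Section 3** expresses the convolution of classes through $\kappa$. **Section 4** proves the theorem.

From [KS] we take only the construction of the objects appearing in (0.1). Besides the usual operations on sheaves [KS90], the Poincaré lemma and Cauchy's formula, we use these classical facts about a complex manifold $S$:

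- $\mathcal O_S$ is coherent, its stalks have global dimension $\dim S$, and increasing sequences of coherent ideals are locally stationary [GR];
- coherent sheaves are acyclic on Stein open sets (Cartan's Theorem B);
- the derived direct image of a coherent sheaf by a holomorphic map which is proper on its support has coherent cohomology (Grauert's theorem [Gr]).

## 1. Complete complexes

### Conventions

Put $k=\mathbb C[[\hbar]]$. Functors on complexes are derived, and we drop the letters R and L. We also omit inverse images by projections and direct images by closed embeddings. An unadorned $\otimes$ is taken over $k$. Complexes may be unbounded, and factors are permuted with the Koszul sign rule.

A *DQ-manifold* is a complex manifold $S$ with a $k$-algebroid $\mathcal A_S$ locally given by a star product on $\mathcal O_S[[\hbar]]$. We write algebroids as if they were sheaves of algebras. This is harmless: our global operations are defined for algebroids, and our computations with sections are local. These algebroids are flat over $k$, so derived tensor products of bimodules behave as usual.

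We write $S^a$ for $S$ with the opposite algebroid, $S^e=S\times S^a$, and $C_S$ for $\mathcal A_S$ viewed as an $\mathcal A_{S^e}$-module on the diagonal. The subscript $S$ in $\otimes_S$ or $\mathcal Hom_S$ stands for $\mathcal A_S$. We set

$$M\boxtimes M'=\mathcal A_{S\times S'}\otimes_{\mathcal A_S\otimes\mathcal A_{S'}}(M\otimes M'),\qquad M^\vee=\mathcal Hom_S(M,\mathcal A_S),\qquad \operatorname{gr}M=\mathbb C\otimes M.$$

A complex is *perfect* if it is locally isomorphic to a bounded complex of free modules of finite rank.

### Reduction modulo $\hbar$

A complex $M$ is *complete* (cohomologically complete in [KS]) if $\mathcal Hom_k(k[\hbar^{-1}],M)=0$. This condition is local, and is stable by cones and by direct images $f_*$. If $M$ is complete and $\operatorname{gr}M=0$, then $\hbar$ is invertible on $M$, so $M=0$. Hence:

$$\text{a morphism $f$ of complete complexes is invertible if $\operatorname{gr}f$ is.}\tag{1.1}$$

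By Theorem B, $\mathcal O_S[[\hbar]]$ is the derived limit of the sheaves $\mathcal O_S[\hbar]/\hbar^n$, so it is complete. Thus perfect complexes are complete. The tensor product of a complete module with a perfect one is also complete.

**Lemma 1.1.** *Let $M$ be a complete complex of $\mathcal A_S$-modules such that $\operatorname{gr}M$ has locally bounded coherent cohomology. Then $M$ is perfect.*

*Proof.* We may assume that $S$ is Stein, that $\mathcal A_S$ is a star algebra, and that $\operatorname{gr}M$ is a bounded complex $L$ of finite free $\mathcal O_S$-modules. We use induction on the number of nonzero terms of $L$. If $L=0$, then $M=0$.

Otherwise let $L^b=\mathcal O_S^r$ be the top term. Then $H^{b+1}(S;L)=0$, so $\hbar$ is surjective on $H^{b+1}(S;M)$. Each element of this module is therefore in the image of a $k$-linear map from $k[\hbar^{-1}]$. These maps are all zero, because $\Gamma(S;M)$ is complete and, $k$ being principal, is the sum of its shifted cohomology modules. Thus $H^{b+1}(S;M)=0$, and $H^b(S;M)\to H^b(S;L)$ is onto.

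Consequently the inclusion $L^b[-b]\to L$ lifts to a morphism $\mathcal A_S^r[-b]\to M$. Its cone is complete, with reduction $L/L^b[-b]$, and is perfect by induction. ∎

In particular $C_S$ is perfect, and (1.1) gives $C_S\boxtimes C_{S'}\simeq C_{S\times S'}$.

**Lemma 1.2.** *A bounded complex of $\mathcal A_S$-modules has coherent cohomology if and only if it is perfect.*

*Proof.* We may assume that $\mathcal A=\mathcal A_S$ is a star algebra. Let $\sigma$ denote reduction modulo $\hbar$.

(i) We show that $\mathcal A$ is coherent. By induction on $n$, the module $\mathcal A/\hbar^n\mathcal A$ is coherent, and Theorem B holds for coherent $\mathcal A$-modules killed by $\hbar^n$. Given $f\colon\mathcal A^r\to\mathcal A$, put

$$M_n=f^{-1}(\hbar^n\mathcal A),\qquad I_n=\sigma(\hbar^{-n}f(M_n))\subset\mathcal O_S,\qquad J_n=\sigma(M_n)\subset\mathcal O_S^r.$$

Both $I_n$ and $J_n$ are images of the coherent module $M_n/\hbar^{n+1}\mathcal A^r$. So they are coherent, and $M_n(U)$ maps onto $I_n(U)$ and $J_n(U)$ for $U$ Stein.

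The $I_n$ increase. After shrinking $S$, we have $I_n=I_m$ for some $m$ and all $n\ge m$. For $n>m$ and $a\in M_n(U)$, there is then $b\in M_m(U)$ with $a-\hbar^{n-m}b\in M_{n+1}(U)$. Iterating, we find that each element of $M_{m+1}(U)$ is congruent modulo $\hbar$ to a section of $\ker f$.

We can therefore choose, locally, finitely many sections $s_i$ of $\ker f$ whose reductions generate $J_{m+1}$. On every smaller Stein open set,

$$(\ker f)(U)=\textstyle\sum_i\mathcal A(U)s_i+\hbar(\ker f)(U).$$

A second iteration shows that the $s_i$ generate $\ker f$. Hence $\mathcal A$ is coherent, and perfect complexes have coherent cohomology.

(ii) Let $M$ be a coherent module and $x\in S$. The ring $\mathcal A_x$ is local, and $\mathbb C\otimes_{\mathcal A_x}M_x=\mathbb C\otimes_{\mathcal O_x}\operatorname{gr}M_x$ lies in degrees $\ge-\dim S-1$. By Nakayama's lemma, a $(\dim S+1)$-th syzygy of $M$ is free near $x$. So $M$ is perfect, and the case of a bounded complex follows by taking cones. ∎

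**Remark 1.3.** The use of completeness to reduce to Grauert's theorem is due to [KS], where more general forms of both lemmas appear. The proof of Lemma 1.1 adapts the usual derived Nakayama argument for complete rings (cf. [PSY]). That of Lemma 1.2 is the classical successive approximation, also used in [KS, §1.2].

## 2. The Cauchy kernel

Fix a DQ-manifold $X$ of dimension $d$. Put $Z=X^a\times X$, embed $X$ diagonally in $Z$, and set $E=\mathcal A_Z|_X$. Then $A:=\mathcal A_X$ is a right $E$-module. As a module on $Z^a$, it is $C_X$.

### Integration

The dualizing complex $\omega=\omega_{X^a}$ constructed in [KS, §2.5] is a left $E$-module. By construction, $E$ acts on $A$ and $\omega$ through an algebroid $\mathcal D$ of differential operators, and locally

$$A=\mathcal O_X[[\hbar]],\qquad\omega=\Omega_X^d[[\hbar]][d],\qquad\mathcal D=\mathcal D_X[[\hbar]]^{\rm op}.$$

By Lemma 1.1, $\omega$ is perfect. For a DQ-manifold $S$, it follows from (1.1) that $\omega\boxtimes\mathcal A_S$ is locally $\Omega^d_{X\times S/S}[[\hbar]][d]$. Thus $A\otimes_{\mathcal D}(\omega\boxtimes\mathcal A_S)$ is the shifted relative de Rham complex, which is $\mathcal A_S[2d]$ by the Poincaré lemma. Tensoring over $\mathcal A_S$ with a complex $Q$, we get

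$$t\colon A\otimes_E(\omega\boxtimes Q)\to A\otimes_{\mathcal D}(\omega\boxtimes Q)\simeq Q[2d].$$

Integration along the fibres of $\mathrm{pr}\colon X\times S\to S$ then gives

$$\textstyle\int\colon\ \mathrm{pr}_!\bigl(A\otimes_E(\omega\boxtimes Q)\bigr)\to Q.$$

The first arrow in $t$ is a change of rings. The isomorphism is induced by $\omega\otimes Q\to\omega\boxtimes Q$ and $A\otimes_{\mathcal D}\omega\simeq k[2d]$. Consequently:

$$\text{$t$ and $\textstyle\int$ intertwine $f\colon Q\to Q'$ with any $\mathcal D$-linear extension of $\mathrm{id}_\omega\otimes f$.}\tag{2.1}$$

This applies even when the two external products are completed with respect to different sets of variables.

### Kernels and operators

Let $Q$ be a complex on $Z^a$. A morphism $\varphi\colon C_Z\to\omega\boxtimes Q$ on $Z^e$ defines an operator

$$C_X=\mathrm{pr}_!(A\otimes_EC_Z)\xrightarrow{\ \varphi\ }\mathrm{pr}_!\bigl(A\otimes_E(\omega\boxtimes Q)\bigr)\xrightarrow{\ \int\ }Q.$$

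The same construction gives a morphism of complexes supported on $X$:

$$\mathrm{op}_Q\colon\mathcal Hom_{Z^e}(C_Z,\omega\boxtimes Q)\to\mathcal Hom_{Z^a}(C_X,Q).$$

Write $m$ for $\mathrm{op}_Q$ when $Q=\mathcal A_{Z^a}$. As $C_Z$ and $C_X$ are perfect,

$$\mathrm{op}_Q=m\otimes_{Z^a}\mathrm{id}_Q.\tag{2.2}$$

**Lemma 2.1.** *The morphism $\mathrm{op}_Q$ is an isomorphism.*

*Proof.* By (2.2) and (1.1), it suffices to treat $\operatorname{gr}m$, locally. Take coordinates $x$ on $X$ and the corresponding coordinates $(y,z)$ on $Z^a$. Put $\omega_0=\Omega^d_{X\times Z/Z}[d]$.

Modulo $\hbar$, the map $E\to\mathcal D$ factors through $\mathcal O_X$. So, by adjunction for $X\subset Z$, the morphism $\operatorname{gr}m$ is the map

$$\mathcal Hom_{\mathcal O_{X\times Z}}(\mathcal O_{\{x=y=z\}},\omega_0)\to\mathcal Hom_{\mathcal O_Z}(\mathcal O_{\{y=z\}},\mathcal O_Z)$$

given by integration in $x$. Since $\mathcal O_{\{x=y=z\}}=\mathcal O_{\{x=y\}}\otimes_{\mathcal O_Z}\mathcal O_{\{y=z\}}$, it is obtained by applying $\mathcal Hom_{\mathcal O_Z}(\mathcal O_{\{y=z\}},-)$ to the integration map

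$$\mathcal Hom_{\mathcal O_{X\times Z}}(\mathcal O_{\{x=y\}},\omega_0)\to\mathcal O_Z.$$

The Koszul complex shows that the source is a free $\mathcal O_Z$-module in degree $0$, generated by the class of $dx_1\wedge\dots\wedge dx_d/\prod_i(x_i-y_i)$. By Cauchy's formula, the integral of this class is the unit $\pm(2\pi\sqrt{-1})^d$. ∎

**Definition 2.2.** The *Cauchy kernel* is the unique morphism $\kappa\colon C_Z\to\omega\boxtimes C_X$ whose operator is $\mathrm{id}_{C_X}$.

### Parameters

Let $Y$ be a second DQ-manifold. Set

$$B=\mathcal A_Y,\qquad T=Y\times X,\qquad R=\mathcal A_{Y\times Z}|_T.$$

Let $p\colon T\to Y$ and $q_1,q_2\colon T\times_YT\to T$ be the projections, let $\pi=pq_1=pq_2$, and let $\delta\colon T\to T\times_YT$ be the diagonal. We use three bimodules:

- $F=C_Y\boxtimes C_X=A\otimes_ER$, a $(B,R)$-bimodule on $T$;
- $G=C_Y\boxtimes\omega=R\otimes_E\omega$, an $(R,B)$-bimodule on $T$;
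- $N=C_Y\boxtimes\omega\boxtimes C_X=\omega\boxtimes F$, a module on $(Y\times Z)^e$, hence a $(q_1^{-1}R,q_2^{-1}R)$-bimodule on $T\times_YT$.

Both $q_1^{-1}G\otimes_Bq_2^{-1}F$ and $N$ arise from $B\otimes\omega\otimes A$ by extension of scalars. The identity of this sheaf, and the morphism $\mathrm{id}_{C_Y}\boxtimes\kappa$, induce morphisms of bimodules

$$G\otimes_BF\xrightarrow{\ j\ }N\xleftarrow{\ \kappa\ }\delta_*R.\tag{2.3}$$

The morphism $j$ is the star product in the variables of $Y$, so it is $\mathcal D$-linear. The composition

$$F=q_{2!}(A\otimes_E\delta_*R)\xrightarrow{\ \kappa\ }q_{2!}(A\otimes_EN)\xrightarrow{\ \int\ }F\tag{2.4}$$

is the identity in the derived category of $(B,R)$-bimodules. Indeed, $F$ is a sheaf, so this can be checked on local generators. The image of $A\to F$ generates $F$ over $R$, and on this image the assertion follows from (2.1) and Definition 2.2.

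## 3. Convolution of Hochschild classes

### Traces

Exchanging the two factors of $S^e$ turns left $\mathcal A_{S^e}$-modules into right modules, and $C_S$ into $C_{S^a}$. We do this tacitly in tensor products. With $\Theta_S=(C_{S^a})^\vee$, Hochschild homology is

$$\mathcal{HH}_S=C_S\otimes_{S^e}C_S=\mathcal Hom_{S^e}(\Theta_S,C_S).$$

Let $M$ be perfect over $\mathcal A=\mathcal A_S$. Evaluation, followed by the change of rings $\mathcal A\otimes\mathcal A^{\rm op}\to\mathcal A_{S^e}$, defines

$$\operatorname{tr}\colon\ \mathcal End(M)=\mathcal A\otimes_{\mathcal A\otimes\mathcal A^{\rm op}}(M\otimes M^\vee)\to\mathcal A\otimes_{\mathcal A\otimes\mathcal A^{\rm op}}\mathcal A\to\mathcal{HH}_S.\tag{3.1}$$

This is the map of [KS, §4.1], because the morphism $M\boxtimes M^\vee\to C_S$ used there corresponds to evaluation by extension of scalars. The Hochschild class is

$$\mathrm{hh}(M)=\operatorname{tr}(\mathrm{id}_M)\in H^0_{\operatorname{Supp}M}(S;\mathcal{HH}_S).$$

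Evaluation commutes with external products, so for endomorphisms $u_1,u_2$ of perfect complexes,

$$\operatorname{tr}(u_1\boxtimes u_2)=\operatorname{tr}(u_1)\boxtimes\operatorname{tr}(u_2).\tag{3.2}$$

For a complex $M$ on $(Y\times Z)^e$, put $L(M)=A\otimes_EM\otimes_E\omega$. By the definition of $N$ as an external product,

$$N\otimes_{(Y\times Z)^e}M=C_Y\otimes_{Y^e}L(M)=\mathcal Hom_{Y^e}(\Theta_Y,L(M)).\tag{3.3}$$

We have $L(C_{Y\times Z})=A\otimes_EG$. Applying $\kappa$ to the first factor of $\mathcal{HH}_{Y\times Z}$ and integrating, we obtain

$$\tau\colon\ p_!(\mathcal{HH}_{Y\times Z}|_T)\xrightarrow{\ \kappa\ }C_Y\otimes_{Y^e}p_!(A\otimes_EG)\xrightarrow{\ \int\ }\mathcal{HH}_Y.\tag{3.4}$$

### Comparison with the convolution

Take $X_2=X$ and $Y=X_1\times X_3^a$, so that $Y\times Z=(X_1\times X^a)\times(X\times X_3^a)$. Let $\alpha$ and $\beta$ be classes in degree $0$ of the Hochschild homology of these two factors, with supports in closed sets $\Lambda_1$ and $\Lambda_2$. Assume that $\Lambda_1\times_X\Lambda_2\subset T$ is proper over $Y$, with image $\Lambda$.

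We recall the two steps of the definition of $\alpha\circ\beta$, in the present notation. Write $\Theta=\Theta_{X^a}=C_X^\vee$, and denote tensor products over $A^{\rm op}$ by juxtaposition. The bimodules $\Theta$ and $\omega$ are invertible. Indeed, their reductions are shifted line bundles on the diagonal; a local generator lifts as in Lemma 1.1, and the lift is a basis on either side by (1.1).

(a) [KS, end of §3.3]. One starts from the duality morphism for the pair of kernels $(C_X,C_X)$. Its source is $\mathcal Hom(C_X\boxtimes C_X,\omega\boxtimes\mathcal A_{Z^a})$, and it is defined by applying $A\otimes_E-$ and integrating. Since $C_X\boxtimes C_X=C_Z$ after reordering the variables, it is exactly our

$$m\colon\ \Theta\omega\Theta=\Theta_Z\otimes_E\omega\to\Theta.$$

Cancelling $\Theta$ on the right defines an isomorphism $a\colon\Theta\omega\to C_{X^a}$.

(b) [KS, §4.2]. Regard $\alpha$ and $\beta$ as morphisms of the form $\Theta_S\to C_S$. Twist $\alpha$ on the right by $\omega$, and take its completed tensor product with $\beta$ over $\mathcal A_{X^e}$. This contracts the two pairs of $X$-variables, one of them through $\omega$, so the result is $L(\alpha\boxtimes\beta)$. Let $c$ be the section of

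$$(\Theta\omega)\otimes_{X^e}\Theta_X=A\otimes_E\Theta_Z\otimes_E\omega\tag{3.5}$$

which $a\otimes1$ sends to $\mathrm{id}\in C_{X^a}\otimes_{X^e}\Theta_X$. The composition

$$\Theta_Y\xrightarrow{\ 1\boxtimes c\ }L(\Theta_{Y\times Z})\xrightarrow{\ L(\alpha\boxtimes\beta)\ }A\otimes_EG\xrightarrow{\ t\ }C_Y[2d]\tag{3.6}$$

is a section of $p^{-1}\mathcal{HH}_Y[2d]$ with support in $\Lambda_1\times_X\Lambda_2$. Its integral along the fibres of $p$ is $\alpha\circ\beta$. (In [KS], $\beta$ is also twisted by $\omega_{X_3^a}$, and this twist is removed from the result. It acts on a variable which is not contracted, so it has no effect.)

**Proposition 3.1.** *One has $\alpha\circ\beta=\tau(\alpha\boxtimes\beta)$ in $H^0_\Lambda(Y;\mathcal{HH}_Y)$.*

*Proof.* The complex (3.5) is $\mathcal Hom_{Z^e}(C_Z,\omega\boxtimes C_X)$. By the definition of $a$, the map $a\otimes1$ on it is $A\otimes_Em$, which is $\mathrm{op}_{C_X}$ by (2.2). Thus $c$ is the kernel whose operator is the identity, that is, $c=\kappa$.

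Put $\gamma=\alpha\boxtimes\beta$. Apply the equality $(1\otimes\gamma)(\kappa\otimes1)=(\kappa\otimes1)(1\otimes\gamma)$ to the identity section of $C_{Y\times Z}\otimes_{(Y\times Z)^e}\Theta_{Y\times Z}$. Under (3.3), the left side gives the composition of the first two arrows of (3.6). The right side gives the image of the class $\gamma$ by $\kappa$. It remains to apply $t$ and integrate.

The equality used holds between morphisms defined on the complex $\mathcal Hom(\Theta_{Y\times Z},C_{Y\times Z})$ in which $\gamma$ lives. It therefore holds in cohomology with supports. ∎

## 4. Main theorem

Let $X$ and $Y$ be arbitrary DQ-manifolds. Let $P$ be the restriction to $T$ of a perfect complex on $Y\times Z$. Assume that $\operatorname{Supp}P$ is proper over $Y$, with image contained in a closed set $\Lambda$. Set

$$\Psi(-)=p_!(A\otimes_E-),\qquad V=\Psi(P)=p_!(F\otimes_RP).$$

On $T\times_YT$, the complex $P$ is pulled back by $q_2$, and $P^\vee$ by $q_1$.

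**Lemma 4.1.** *The complex $V$ is perfect over $B$, and $j$ induces an isomorphism $G\otimes_BV\simeq q_{1!}(N\otimes_RP)$.*

*Proof.* (i) We may assume that $B$ is a star algebra. The complex $F\otimes_RP$ is complete with proper support, so $V$ is complete. Its reduction is $p_*P_0$, where $P_0=\operatorname{gr}F\otimes_{\operatorname{gr}R}\operatorname{gr}P$. The central action of $\mathcal O_T$ on $\operatorname{gr}F$ makes $P_0$ a perfect complex of ordinary $\mathcal O_T$-modules. By Grauert's theorem and Lemma 1.1, $V$ is perfect.

(ii) Both sides of the second assertion are now complete. Locally on $T$, and up to a shift, the reduction of the morphism is the base change map

$$p^*p_*P_0\to q_{1*}q_2^*P_0.$$

Both terms have coherent cohomology by Grauert's theorem. Tensor with the Koszul complex of local coordinates centred at a point $x\in X$. The map then becomes the identity of $p_*P_0$ on $Y\times\{x\}$. So its cone vanishes by Nakayama's lemma, and (1.1) concludes. ∎

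**Proposition 4.2.** *For every endomorphism $u$ of $P$, one has $\operatorname{tr}(\Psi(u))=\tau(\operatorname{tr}(u))$ in $H^0_\Lambda(Y;\mathcal{HH}_Y)$.*

*Proof.* Put $W=p_!(P^\vee\otimes_RG)$. Restriction to the diagonal and evaluation give $\mathrm{ev}\colon P\otimes P^\vee\to\delta_*R$, hence a pairing of $B$-bimodules

$$V\otimes W\xrightarrow{\ \mathrm{ev}\ }p_!(A\otimes_EG)\xrightarrow{\ \int\ }B.\tag{4.1}$$

Let $e\colon W\to V^\vee$ be its transpose. By Lemma 4.1 and the projection formula, (2.3) induces

$$p_!\mathcal End(P)\xrightarrow{\ \kappa\ }\pi_!(P^\vee\otimes_RN\otimes_RP)\xleftarrow[\ \sim\ ]{\ j\ }W\otimes_BV.$$

These complexes are supported in $\Lambda$. Define $\xi\in H^0_\Lambda(Y;W\otimes_BV)$ by $j(\xi)=\kappa(u)$. As $V$ is perfect, $v=(e\otimes1)(\xi)$ is an endomorphism of $V$. We compute first $v$, then its trace.

(i) Since $\operatorname{Supp}P$ is proper over $Y$, we may regard $\xi$ as a morphism $P\to G\otimes_BV$. By (4.1), $v$ is the composition

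$$V\xrightarrow{\ \Psi(\xi)\ }p_!(A\otimes_EG\otimes_BV)\xrightarrow{\ \int\ }V.$$

Use $j$ to identify the middle term with $\pi_!(A\otimes_EN\otimes_RP)$. By the definition of $\xi$, the first arrow becomes $\Psi(u)$ followed by $\kappa$. By (2.1), applied to $j$, the second becomes integration along $q_2$. So $v$ is $\Psi(u)$ followed by the image of (2.4) under $p_!(-\otimes_RP)$. Since (2.4) is the identity, $v=\Psi(u)$.

(ii) For every $R$-bimodule $M$ on $T\times_YT$, evaluation gives a morphism, natural in $M$,

$$P^\vee\otimes_RM\otimes_RP\to M\otimes_{R\otimes R^{\rm op}}\delta_*R.$$

Apply it to the three terms of (2.3). For $\delta_*R$ and $N$, follow it by the change of rings to $\mathcal A_{(Y\times Z)^e}$. By naturality and (3.3), we get a commutative diagram

$$\begin{array}{ccccc}
p_!\mathcal End(P)&\xrightarrow{\ \kappa\ }&\pi_!(P^\vee\otimes_RN\otimes_RP)&\xleftarrow{\ j\ }&W\otimes_BV\\[3pt]
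\big\downarrow{\scriptstyle\operatorname{tr}}&&\big\downarrow&&\big\downarrow{\scriptstyle\mathrm{ev}}\\[3pt]
p_!(\mathcal{HH}_{Y\times Z}|_T)&\xrightarrow{\ \kappa\ }&C_Y\otimes_{Y^e}p_!(A\otimes_EG)&\xleftarrow{\ \rho\ }&B\otimes_{B\otimes B^{\rm op}}p_!(A\otimes_EG).
\end{array}$$

Since $j$ extends the identity of $B\otimes\omega\otimes A$, the arrow $\rho$ is the change of rings $B\otimes B^{\rm op}\to\mathcal A_{Y^e}$. It commutes with $\int$, which is $\mathcal A_{Y^e}$-linear. So (3.1) and (4.1) give the first equality below, and the diagram gives the second:

$$\operatorname{tr}(v)=\textstyle\int\rho(\mathrm{ev}(\xi))=\int\kappa(\operatorname{tr}(u))=\tau(\operatorname{tr}(u)).$$

The diagram is one of complexes on $Y$, so these equalities hold with support in $\Lambda$. ∎

**Theorem 4.3.** *Let $X_1,X_2,X_3$ be DQ-manifolds. For $i=1,2$, let $K_i\in\mathrm D^{\rm b}_{\rm coh}(\mathcal A_{X_i\times X_{i+1}^a})$ have support in a closed set $\Lambda_i$. Suppose that $\Lambda_1\times_{X_2}\Lambda_2\to X_1\times X_3$ is proper, and call its image $\Lambda$. Then $K_1\circ K_2$ has bounded coherent cohomology supported in $\Lambda$, and*

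$$\mathrm{hh}(K_1\circ K_2)=\mathrm{hh}(K_1)\circ\mathrm{hh}(K_2)\quad\text{in }H^0_\Lambda(X_1\times X_3;\mathcal{HH}_{X_1\times X_3^a}).$$

*More generally, if $u_i$ is an endomorphism of $K_i$, the induced endomorphism of $K_1\circ K_2$ has trace $\operatorname{tr}(u_1)\circ\operatorname{tr}(u_2)$.*

*Proof.* Take $X=X_2$, $Y=X_1\times X_3^a$ and $P=(K_1\boxtimes K_2)|_T$. By Lemma 1.2, $P$ is perfect, and by definition $K_1\circ K_2=\Psi(P)$. This complex is supported in $\Lambda$. It is bounded, because the resolutions in Lemma 1.2 have bounded length and $p_!$ has finite cohomological dimension. Its cohomology is coherent by Lemmas 4.1 and 1.2.

Proposition 4.2, formula (3.2) and Proposition 3.1 now give, in turn,

$$\operatorname{tr}\Psi(u_1\boxtimes u_2)=\tau\bigl(\operatorname{tr}(u_1\boxtimes u_2)\bigr)=\tau\bigl(\operatorname{tr}(u_1)\boxtimes\operatorname{tr}(u_2)\bigr)=\operatorname{tr}(u_1)\circ\operatorname{tr}(u_2).\qquad∎$$

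**Remark 4.4.** (i) Computing a trace from a kernel and a Künneth isomorphism is classical. It underlies the Lefschetz–Verdier formula [SGA5], the work of Toledo and Tong on Riemann–Roch [TT], and the index theorem of Schapira and Schneiders [SS]. What we add is the observation behind Proposition 3.1: the isomorphism that enters the definition of convolution in [KS] is itself the passage from a kernel to its operator. This is why the classical argument applies directly.

(ii) The morphism $e$ is the duality morphism of [KS], whose proof of (0.1) uses its invertibility. We need only the single triangle identity checked in step (i) of Proposition 4.2. A related shortcut, for a pair already known to be dual, is [Pe2, Lem. 2.2], attributed there to Kashiwara.

(iii) Categorical proofs of analogous formulas are given in [CW] for smooth proper spaces, in [Sh, Pe1, CP] for dg algebras, and in [CS] for compact complex manifolds. The formulation with endomorphisms appears in [Pe1]. These results do not cover DQ-algebroids on noncompact manifolds. Moreover, a pairing defined by functoriality must still be identified with that of [KS]. For varieties, the identification given in [Ra] relies on [KS, Lem. 4.3.4].
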